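\documentclass[12pt]{amsart}

\usepackage[lite]{amsrefs}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{stand}[thm]{Standing Hypothesis}
\newtheorem{qs}[thm]{Questions}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\secref}[1]{Section~\textup{\ref{#1}}}
\newcommand{\thmref}[1]{Theorem~\textup{\ref{#1}}}
\newcommand{\corref}[1]{Corollary~\textup{\ref{#1}}}
\newcommand{\lemref}[1]{Lemma~\textup{\ref{#1}}}
\newcommand{\propref}[1]{Proposition~\textup{\ref{#1}}}
\newcommand{\exref}[1]{Example~\textup{\ref{#1}}}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
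\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}

\begin{document}

\title[Association schemes and polynomial growth]
{Association schemes, Hecke pairs, and polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gromov's theorem on groups of polynomial growth is extended to
association schemes, where no group is given and homogeneity is only a
matter of counting. A finitely generated scheme of polynomial growth is
shown to have a largest finite normal closed subset, and the quotient is
identified with the scheme of a Hecke pair $(G,H)$ in which $G$ is
virtually nilpotent and $H$ is finite. In particular, the degree of
growth is an integer. The group is obtained from a harmonic map into
Euclidean space and an estimate on concurrent bisectors. Applications
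are given to recurrence, to Weisfeiler--Leman colorings, and to finite
primitive schemes with a small multiplicity, and examples show that the
theorem is sharp.
\end{abstract}

\maketitle

\section*{Introduction}

An \emph{association scheme} is what remains of a transitive permutation
group if one keeps the orbits on pairs, remembers how to count triangles,
and forgets the group. Every Hecke pair $(G,H)$ gives a scheme on $G/H$,
whose relations are the double cosets and whose triangle counts are the
structure constants of the Hecke algebra. Schemes of this form are called
\emph{Schurian}. Many schemes, such as those of most known strongly
regular graphs, are not Schurian, and a scheme may have no symmetry at
all. Finite schemes have a large literature (see \cites{bi, zie});
infinite ones appear in the theory of buildings and as a source of
hypergroups \cite{voit}.

Gromov \cite{gro} proved that a finitely generated group of polynomial
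growth is virtually nilpotent, and Trofimov \cite{tro} extended this to
vertex-transitive graphs. Together these theorems describe the Schurian
schemes of polynomial growth. Now the growth function can be read off
from the structure constants, so it is natural to ask whether the group
is needed: does Gromov's theorem hold for all association schemes? We
have not found this question in print, and we know of no answer outside
the Schurian case and that of distance-regular graphs, where the infinite
examples were classified by Ivanov \cite{iva}. Two facts suggest caution.
A hypergroup can grow like $n^d$ for any real $d\ge 1$, so positivity of
the structure constants is not enough. Also, there are schemes of linear
growth whose automorphism groups have infinitely many orbits.

We show that the answer is nevertheless yes. Our main result,
\thmref{main}, says that for a finitely generated scheme $X$ of
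polynomial growth:
(1) after collapsing the classes of a canonical equivalence relation with
finite classes, $X$ becomes Schurian, and
(2) the resulting Hecke pair $(G,H)$ has $G$ virtually nilpotent and $H$
finite.
Thus $X$ is quasi-isometric to a nilpotent group, and its balls have
volume comparable to $n^d$ for an integer $d$. The new assertion is~(1).
We use the theorems of Gromov and Trofimov once a group has been found,
and do not reprove them.

The known proofs of Gromov's theorem all let the group act on something,
such as an asymptotic cone or a space of harmonic functions. We use
harmonic functions for a different purpose, namely to tell points apart.
Say that a point $y$ \emph{resolves} a set if its members all stand in
different relations to $y$. We prove that, apart from an obvious
obstruction, every finite set is resolved by almost every distant point.
A resolving point supplies coordinates on a ball, and comparing the
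coordinates supplied by two such points yields automorphisms.

Several ingredients are borrowed. The harmonic map is obtained by the
method of Mok \cite{mok} and Korevaar--Schoen \cite{ks}, in the heat-flow
form of \cite{lp}. That it has finite-dimensional range is the analogue
of Kleiner's theorem \cite{kle}, and our proof adapts the entropy
arguments of \cites{ek, bdky, oza}. Counting the points which distinguish
a given pair goes back to Babai \cite{bab}. For finite schemes, the
principle that enough distinguishing power forces the Schurian property
is found in the work of Evdokimov--Ponomarenko \cite{ep} and
Muzychuk--Ponomarenko \cite{mp}. What connects these two circles of ideas
here is the estimate on bisectors in \propref{bisectors}.

\medskip

\secref{sec:prelim} fixes notation and constructs quotients. In
\secref{sec:harmonic} we map an infinite scheme of polynomial growth
harmonically into Euclidean space, so that distances depend only on
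relations, and in \secref{sec:bisect} we show that few of the resulting
bisectors can pass through one point. This is used in \secref{sec:theta}
to produce resolving points. The Hecke pair is constructed in
\secref{sec:pair}, where we also see that it is determined by the
structure constants.

\secref{sec:app} contains three applications. We classify the recurrent
schemes, we treat graphs with finitely many Weisfeiler--Leman colors, and
we show that a Euclidean representation in fixed dimension of a large
finite primitive scheme is the orbit of a group. We close in
\secref{sec:ex} with examples and some questions which we could not
answer.

\section{Preliminaries}
\label{sec:prelim}

Our terminology is close to that of \cite{zie}, except that the
underlying set may be infinite.

\begin{defn}
A \emph{scheme} is a set $X$ with a surjection
$\rho\colon X\times X\to S$ onto a set of \emph{relations}, such that:
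\begin{enumerate}
\item there is $1\in S$ with $\rho(x,y)=1$ if and only if $x=y$;
\item there is a map $s\mapsto s^*$ with $\rho(y,x)=\rho(x,y)^*$;
\item for $r,s,t\in S$, the \emph{intersection number}
\[
c_{rs}^t=\abs{\{\,z\mid \rho(x,z)=r,\ \rho(z,y)=s\,\}}
\]
is finite, and is the same for all $(x,y)$ with $\rho(x,y)=t$.
\end{enumerate}
\end{defn}

For $x\in X$ and $F\subseteq S$ put $xF=\{y\mid \rho(x,y)\in F\}$. The
\emph{valency} $L(s)=\abs{xs}=c_{ss^*}^1$ is a positive integer
independent of $x$. Subsets of $S$ are multiplied by
\[
FF'=\{\,t\mid c_{rs}^t>0\text{ for some }r\in F,\ s\in F'\,\}.
\]
Then $x(FF')=(xF)F'$, so this product is associative and preserves
finiteness. A function on $X\times X$ is \emph{radial} if it factors
through $\rho$. The characteristic functions $\chi_s$ of the relations
span the \emph{Hecke algebra} $\HH$, which by (3) is closed under matrix
multiplication.

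An \emph{automorphism} is a bijection of $X$ preserving $\rho$, and $X$
is \emph{Schurian} if $G=\aut X$ is transitive on each of the sets
$\rho^{-1}(s)$. In that case, if $H$ is the stabilizer of a point, then
$X=G/H$, the relations are given by $\rho(aH,bH)=Ha^{-1}bH$, and $\HH$ is
the Hecke algebra of the pair $(G,H)$ in the sense of \cite{kri}.

A subset $T\subseteq S$ is \emph{closed} if $1\in T=T^*=TT$. The classes
$xT$ then partition $X$, and each of them is a scheme with relation set
$T$. We write $\la F\ra$ for the closed subset generated by $F$. A closed
subset $T$ is \emph{normal} if $sT=Ts$ for all $s\in S$, and we call it
\emph{elliptic} if $\la F\ra$ is finite for every finite $F\subseteq T$.

\begin{lem}
\label{quotient}
If $T$ is a normal closed subset, then the set $X/T$ of classes is a
scheme, with
\[
\bar\rho(xT,yT)=\rho(x,y)T.
\]
Its intersection numbers are determined by those of $X$.
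\end{lem}

\begin{proof}
If $\rho(x,y)=s$, then $\rho$ maps $xT\times yT$ onto $TsT=sT$. Hence the
sets $sT$ partition $S$, the map $\bar\rho$ is well defined, and (1) and
(2) hold. A class $zT$ satisfies $\bar\rho(xT,zT)=rT$ exactly when it
meets $xr$, and then it does so in $\sum_{u\in T}c_{ru}^r$ points. So if
$\rho(x,y)=t$, the number of classes $zT$ with $\bar\rho(xT,zT)=rT$ and
$\bar\rho(zT,yT)=sT$ is
\[
\sum_{s'\in sT}c_{rs'}^t\Bigm/\sum_{u\in T}c_{ru}^r .
\]
This gives (3), because any two classes in relation $tT$ have
representatives in relation $t$.
\end{proof}

The relations of $X/T$ multiply as subsets of $S$. Thus its (normal)
closed subsets correspond to the (normal) closed subsets of $S$
containing $T$.

\begin{lem}
\label{radical}
Every scheme $X$ has a largest elliptic normal closed subset $E$, and
$X/E$ has no nontrivial elliptic normal closed subset.
\end{lem}

\begin{proof}
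Choose a maximal one $E$ by Zorn's lemma, and let $N\supseteq E$ be the
preimage of an elliptic normal closed subset of the quotient. Let
$F=F^*$ be a finite subset of $N$. The image of $F$ generates a finite
closed subset, so $\la F\ra E=F'E$ for a finite set $F'$ containing $1$.
As $FF'$ is finite, there is a finite $F''\subseteq E$ with
$FF'\subseteq F'F''$. By induction $F^nF'\subseteq F'\la F''\ra$, so
$\la F\ra$ is finite. Thus $N$ is elliptic, and $N=E$. Finally, the image
in the quotient of any elliptic normal closed subset is elliptic and
normal, hence trivial.
\end{proof}

We say $X$ is \emph{finitely generated} if $S=\bigcup_n\Sigma^n$ for a
finite set $\Sigma=\Sigma^*$ containing $1$. We then regard $X$ as a
connected graph, joining distinct $x$ and $y$ when
$\rho(x,y)\in\Sigma$. The ball $B(x,n)=x\Sigma^n$ has a cardinality
$V(n)$ which does not depend on $x$.

\begin{defn}
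A finitely generated scheme has \emph{polynomial growth} if there are
constants $C$ and $D$ such that $V(n)\le Cn^D$ for infinitely many $n$.
\end{defn}

This does not depend on $\Sigma$. It passes to the quotients $X/T$, and
to the schemes $xT$ with $T$ generated by a finite set. We shall quote
the following form of the theorems of Gromov and Trofimov.

\begin{thm}
\label{trofimov}
Let $Y$ be a connected, locally finite, vertex-transitive graph whose
balls of radius $n$ have at most $Cn^D$ vertices for infinitely many $n$.
Then the volume of these balls is comparable to $n^d$ for an integer $d$.
Moreover, $Y$ has an $\aut Y$-invariant partition into finite blocks such
that the group induced by $\aut Y$ on the set of blocks is finitely
generated and virtually nilpotent, with finite stabilizers.
\end{thm}

The first assertion is \cite{woe}*{Theorem~5.11}, and given that, the
second is the main theorem of \cite{tro}.

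\section{Harmonic maps}
\label{sec:harmonic}

\begin{stand}
Until the end of \secref{sec:theta}, $X$ is an infinite, finitely
generated scheme of polynomial growth, with a base point $o$.
\end{stand}

Define elements of $\HH$ by
\[
P=\frac12\Bigl(\chi_1+\frac1{V(1)}\sum_{s\in\Sigma}\chi_s\Bigr)
\quad\text{and}\quad
A_n=\frac1{n+1}\sum_{i=0}^nP^i .
\]
The matrix $P$ is symmetric and stochastic, and $0\le P\le1$ as an
operator on $\ell^2(X)$. We have $P(x,w)\ge\alpha:=1/(2V(1))$ for all
$w\in B(x,1)$. A function $f$ on $X$ is \emph{harmonic} if $Pf=f$. For
real-valued $f$ put
\[
Q_x(f)=\sum_wP(x,w)\bigl(f(w)-f(x)\bigr)^2 .
\]
If $f$ is harmonic, then orthogonality of martingale increments gives
\begin{equation}
\label{martingale}
\sum_yP^{n+1}(x,y)\bigl(f(y)-f(x)\bigr)^2=(n+1)\sum_zA_n(x,z)Q_z(f).
\end{equation}

Since $P^n$ is radial, the entropy $h_n$ of the probability vector
$P^n(x,\cdot)$ is independent of $x$, and $h_n\le\log V(n)$. Put
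$\delta_n=h_{n+1}-h_n$. Then $(n+1)\delta_n\le D+1$ for infinitely many
$n$, since otherwise $h_n\ge(D+1)\log n-O(1)$. Fix a free ultrafilter
$\omega$ containing the set of these $n$.

\begin{lem}
\label{mean}
For bounded $g\colon X\to\R$, the number
\[
m(g)=\lim_{n\to\omega}(A_ng)(x)
\]
does not depend on $x$. There is a constant $c$ such that every Lipschitz
harmonic function $f$ satisfies
\begin{equation}
\label{domination}
Q_x(f)\le c\,Q(f)\quad\text{for all }x\in X,
\quad\text{where }Q(f):=m\bigl(z\mapsto Q_z(f)\bigr).
\end{equation}
\end{lem}

\begin{proof}
Fix $x$, and write $q=P^{n+1}(x,\cdot)$ and $p_w=P^n(w,\cdot)$. Then
$q=\sum_wP(x,w)p_w$, and since all the $p_w$ have entropy $h_n$,
\[
\delta_n=\sum_wP(x,w)\sum_yp_w(y)\log\frac{p_w(y)}{q(y)} .
\]
Relative entropy dominates squared Hellinger distance. So for
$w\in B(x,1)$ we have $\sum(\sqrt{p_w}-\sqrt q)^2\le\delta_n/\alpha$, and
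also $(\sqrt{p_w}+\sqrt q)^2\le4q/\alpha$. By the Cauchy--Schwarz
inequality, every real function $g$ satisfies
\begin{equation}
\label{hellinger}
\Bigl(\sum_y\bigl(p_w(y)-q(y)\bigr)g(y)\Bigr)^2
\le4\alpha^{-2}\delta_n\sum_yq(y)g(y)^2 .
\end{equation}

Taking $g$ to be the sign of $p_w-q$, and doing the same with $x$ in
place of $w$, we find that $\norm{p_w-p_x}_1\to0$ along $\omega$. This
norm is nonincreasing in $n$, so it tends to $0$. Since $X$ is connected,
the first assertion follows.

Now take $g=f-f(x)$. The left side of \eqref{hellinger} becomes
$(f(w)-f(x))^2$. Using \eqref{martingale} on the right and letting
$n\to\omega$, we get \eqref{domination} with $c=4\alpha^{-2}(D+1)$.
\end{proof}

\begin{cor}
\label{kleiner}
The Lipschitz harmonic functions on $X$ form a finite-dimensional space.
\end{cor}

\begin{proof}
Consider a finite-dimensional space of such functions, all vanishing at
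$o$. By \eqref{domination} the quadratic form $Q$ is positive definite on
it; let $f_1,\dots,f_k$ be an orthonormal basis. Each form $Q_z$ has rank
at most $V(1)$ and is bounded by $cQ$, so $\sum_iQ_z(f_i)\le cV(1)$.
Applying $m$ gives $k\le cV(1)$.
\end{proof}

\begin{prop}
\label{map}
There are $d\ge1$ and a harmonic map $\phi\colon X\to\R^d$ such
that\textup:
\begin{enumerate}
\item the function $\norm{\phi(x)-\phi(y)}$ is radial\textup;
\item for some $k\ge1$ and $v>0$, all $x\in X$ and all unit vectors $u$
satisfy
\[
\sum_yP^k(x,y)\la\phi(y)-\phi(x),u\ra^2\ge v .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $e_x$ be the standard basis vectors of the real Hilbert space
$\ell^2(X)$. The spectral measure $\nu$ of $P$ at $e_x$ has moments
$P^n(x,x)$, so it is independent of $x$. Since $P^{2n}(x,x)\ge1/V(n)$,
the point $1$ is in the support of $\nu$. It is not an atom, because an
infinite connected graph carries no nonzero square-summable harmonic
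function. Hence $a_n=\int t^{2n}(1-t)\,d\nu(t)$ is positive, and the
probability measures $a_n^{-1}t^{2n}(1-t)\,d\nu(t)$ on $[0,1]$
concentrate at $1$.

Put $\phi_n(x)=a_n^{-1/2}P^ne_x$. Then
\[
\norm{\phi_n(x)-\phi_n(y)}^2=2a_n^{-1}\bigl(P^{2n}(x,x)-P^{2n}(x,y)\bigr)
\]
is radial, and
\begin{align*}
\sum_wP(x,w)\norm{\phi_n(w)-\phi_n(x)}^2&=2,\\
\Bigl\|\sum_wP(x,w)\phi_n(w)-\phi_n(x)\Bigr\|^2
&=a_n^{-1}\int t^{2n}(1-t)^2\,d\nu(t)\longrightarrow0 .
\end{align*}
Thus the sequences $(\phi_n(x)-\phi_n(o))_n$ are bounded, and define a
nonconstant Lipschitz harmonic map $\phi$ of $X$ into an ultrapower of
$\ell^2(X)$. This map satisfies (1). For $u$ in the linear span of
$\phi(X)$, the function $f_u=\la\phi(\cdot),u\ra$ is Lipschitz and
harmonic, and is nonconstant unless $u=0$. By \corref{kleiner} the span
is finite-dimensional, and we identify it with $\R^d$.

For (2), define symmetric operators $\Gamma_{x,n}$ and $\Gamma$ on
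$\R^d$ by
\[
\la\Gamma_{x,n}u,u\ra=\frac1{n+1}\sum_yP^{n+1}(x,y)\la\phi(y)-\phi(x),u\ra^2,
\quad
\la\Gamma u,u\ra=Q(f_u).
\]
By \eqref{martingale} and \lemref{mean}, $\Gamma$ is positive definite
and $\Gamma_{x,n}\to\Gamma$ along $\omega$ for each $x$. We need this
convergence to be uniform in $x$. The number
$(n+1)(l+1)\tr(\Gamma_{x,n}\Gamma_{x,l})$ equals
\[
\sum_{y,z}P^{n+1}(x,y)P^{l+1}(x,z)
\la\phi(y)-\phi(x),\phi(z)-\phi(x)\ra^2 .
\]
By (1) and polarization, each summand depends only on the triple
\[
(r,s,t)=\bigl(\rho(x,y),\rho(y,z),\rho(x,z)\bigr),
\]
and this triple occurs for $L(t)c_{rs}^t$ pairs $(y,z)$. So the trace is
independent of $x$. Hence the Hilbert--Schmidt norm of
$\Gamma_{x,n}-\Gamma_{x,l}$ is independent of $x$, and letting
$l\to\omega$, so is that of $\Gamma_{x,n}-\Gamma$. Choose $n$ making the
latter at most half the least eigenvalue of $\Gamma$, and put $k=n+1$.
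\end{proof}

\section{Bisectors}
\label{sec:bisect}

Fix $\phi\colon X\to\R^d$ as in \propref{map}. We first check that the
random walk does not linger near any affine hyperplane.

\begin{lem}
\label{slab}
For every $C\ge0$ there is a finite convex combination $K$ of powers of
$P$ such that, for every $x\in X$ and every affine hyperplane
$M\subseteq\R^d$,
\[
K\bigl(x,\{\,y\mid\dist(\phi(y),M)\le C\,\}\bigr)\le\tfrac12 .
\]
\end{lem}

\begin{proof}
Let $f(y)$ be the signed distance from $\phi(y)$ to $M$. Then $f$ is
harmonic. With $k$ and $v$ as in \propref{map}, there is a constant $b$,
independent of $M$, such that $\abs{f(y)-f(x)}\le b$ whenever
$P^k(x,y)>0$. Put $g=(1+f^2)^{1/2}$ and $Y=\{y\mid\abs{f(y)}\le C\}$. By
convexity $P^kg\ge g$, and Taylor's formula shows that on $Y$ we have
\[
P^kg-g\ge\kappa:=\tfrac v2\bigl(1+(C+b)^2\bigr)^{-3/2}.
\]
Therefore
\begin{align*}
\kappa\sum_{i=0}^{n-1}P^{ki}(x,Y)
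&\le(P^{kn}g)(x)-g(x)\\
&\le\sum_yP^{kn}(x,y)\abs{f(y)-f(x)}\le b\sqrt n .
\end{align*}
Take $K=\frac1n\sum_{i<n}P^{ki}$ with $n\ge(2b/\kappa)^2$.
\end{proof}

Let $s$ be a relation such that $\phi(z)\ne\phi(z')$ when
$\rho(z,z')=s$. For such a pair, let $M(z,z')$ be the hyperplane of
points equidistant from $\phi(z)$ and $\phi(z')$. For $\psi\in\R^d$ put
\[
Z(\psi)=\{\,z\in X\mid\psi\in M(z,z')\text{ for some }z'\in zs\,\}.
\]
The point of the next result is that one measure works for all $\psi$,
however far away. No discreteness of $\phi(X)$ is assumed.

\begin{prop}
\label{bisectors}
For every $\e>0$ there is a finitely supported probability measure $\mu$
on $X$ such that $\mu(Z(\psi))\le\e$ for all $\psi\in\R^d$.
\end{prop}

\begin{proof}
Given $\psi$, for $w\in X$ and an integer $R\ge0$ let
\[
\Pi_R(w)=\bigcap\bigl\{\,M(z,z')\bigm| z\in B(w,R),\ z'\in zs,\
\psi\in M(z,z')\,\bigr\},
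\]
where the empty intersection is $\R^d$. This is an affine subspace
containing $\psi$, and it decreases as $R$ grows. We claim that there is
a constant $C(R)$, independent of $w$ and $\psi$, such that
\begin{equation}
\label{near}
\dist\bigl(\phi(w),\Pi_R(w)\bigr)\le C(R).
\end{equation}
Indeed, suppose $s\in\Sigma^l$. The configuration $\phi(B(w,R+l))$ has at
most $V(R+l)$ points, and their mutual distances lie in a finite set
independent of $w$. So there are only finitely many such configurations
up to isometry. Each of them has only finitely many nonempty
intersections of bisectors, and the claim follows.

Choose an integer $J\ge4d/\e$, and put $R_0=0$. Given $R_j$, let $K_j$ be
furnished by \lemref{slab} for the constant $C(R_j)$, and choose
$R_{j+1}\ge R_j$ so that $K_j(z,\cdot)$ is supported in $B(z,R_{j+1})$.
Let $\mu=A_n(o,\cdot)$, with $n$ so large that
$\norm{\mu K_j-\mu}_1\le\e/4$ for all $j<J$. None of these choices
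involves $\psi$.

Now fix $\psi$, and put
\[
U_j=\{\,w\in X\mid\Pi_{R_j}(w)\ne\Pi_{R_{j+1}}(w)\,\}.
\]
Counting dimensions, we see that each $w$ lies in at most $d$ of the sets
$U_0,\dots,U_{J-1}$. So for some $j<J$ we have
$\mu(U_j)\le d/J\le\e/4$.

Let $z\in Z(\psi)$, say $\psi\in M=M(z,z')$. If $w\in B(z,R_{j+1})$ and
$w\notin U_j$, then
\[
\Pi_{R_j}(w)=\Pi_{R_{j+1}}(w)\subseteq M,
\]
so $\dist(\phi(w),M)\le C(R_j)$ by \eqref{near}. By the choice of $K_j$
it follows that $K_j(z,U_j)\ge\frac12$. Hence
\[
\mu(Z(\psi))\le2(\mu K_j)(U_j)\le2\mu(U_j)+\e/2\le\e .
\qedhere
\]
\end{proof}

\section{Resolving points}
\label{sec:theta}

The mean $m$ of \lemref{mean} gives a finitely additive probability
measure on $X$, which we also denote by $m$. For $z,z'\in X$ put
\[
I(z,z')=\{\,y\in X\mid\rho(z,y)=\rho(z',y)\,\}
\quad\text{and}\quad
\theta(z,z')=m\bigl(I(z,z')\bigr).
\]
The function $\theta$ is symmetric. It is also radial: if $A_n(r)$
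denotes the value of $A_n$ on the relation $r$, then computing $m$ from
the point $z$ gives
\[
\theta(z,z')=\lim_{n\to\omega}\sum_{r\in S}A_n(r)\,c_{rr^*}^{\rho(z,z')}.
\]
So we may write $\theta(s)$ for $s\in S$. Let
\[
\Theta=\{\,s\in S\mid\theta(s)>0\,\}.
\]
Note that $1\in\Theta=\Theta^*$.

\begin{lem}
\label{normal}
The closed subset $\la\Theta\ra$ is normal.
\end{lem}

\begin{proof}
Let $t\in\Theta s$, and choose $x,x',w'$ with $\theta(x,x')>0$,
$\rho(x',w')=s$ and $\rho(x,w')=t$. Suppose $y\in I(x,x')$. The pairs
$(x,y)$ and $(x',y)$ are in the same relation, so there is $w\in xs$ with
$\rho(w,y)=\rho(w',y)$. Thus
\[
I(x,x')\subseteq\bigcup_{w\in xs}I(w,w').
\]
The union is finite, so $\theta(w,w')>0$ for some $w\in xs$, whence
$t\in s\Theta$. We have shown that $\Theta s\subseteq s\Theta$ for all
$s$. Applying $*$ gives equality, and the lemma follows.
\end{proof}

The next lemma lets us treat an arbitrary point of $X$ as a point of the
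Euclidean space attached to a subscheme.

\begin{lem}
\label{barycenter}
Let $T$ be a closed subset, and let $\phi\colon oT\to\R^d$ be a map for
which $\norm{\phi(z)-\phi(w)}$ is radial. For every $y\in X$ there is
$\psi(y)\in\R^d$ such that
\[
\norm{\phi(z)-\psi(y)}=\norm{\phi(z')-\psi(y)}
\]
whenever $z,z'\in oT$ and $y\in I(z,z')$.
\end{lem}

\begin{proof}
Write $\norm{\phi(z)-\phi(w)}^2=\lambda(\rho(z,w))$, and put
$r=\rho(o,y)$. The set $W=\{w\in oT\mid\rho(w,y)=r\}$ is finite and
contains $o$. Let $\psi(y)$ be the average of $\phi$ over $W$. For
$z\in oT$ the sum
\[
\sum_{w\in W}\norm{\phi(z)-\phi(w)}^2
=\sum_{t\in T}c_{tr}^{\rho(z,y)}\lambda(t)
\]
depends only on $\rho(z,y)$. It differs from
$\abs W\,\norm{\phi(z)-\psi(y)}^2$ by a number independent of $z$.
\end{proof}

\begin{prop}
\label{elliptic}
The closed subset $\la\Theta\ra$ is elliptic.
\end{prop}

\begin{proof}
It suffices to show that $T=\la F\ra$ is finite for every finite
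$F=F^*\subseteq\Theta$. Suppose not. Then $oT$ is an infinite, finitely
generated scheme of polynomial growth, so the two preceding sections
apply to it. Let $\phi\colon oT\to\R^d$ be given by \propref{map}. Since
$\phi$ is not constant, it separates the pairs in some relation $s\in F$.
Given $\e>0$, let $\mu$ be the measure on $oT$ provided by
\propref{bisectors} for this $s$.

For each $z$ in the support of $\mu$ pick $z'\in zs$. If $y\in I(z,z')$,
then $z\in Z(\psi(y))$ by \lemref{barycenter}. Hence for every $y\in X$,
\[
\sum_z\mu(z)\,1_{I(z,z')}(y)\le\mu\bigl(Z(\psi(y))\bigr)\le\e .
\]
The sum is finite, so applying $m$ gives $\theta(s)\le\e$. Thus
$\theta(s)=0$, contrary to $s\in\Theta$.
\end{proof}

Recall that $y$ \emph{resolves} a set $B\subseteq X$ if the map
$z\mapsto\rho(z,y)$ is injective on $B$.

\begin{cor}
\label{resolve}
If $X$ has no nontrivial elliptic normal closed subset, then every finite
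subset of $X$ is resolved by some point.
\end{cor}

\begin{proof}
By \lemref{normal} and \propref{elliptic} we have $\Theta=\{1\}$. The
points failing to resolve a finite set $B$ form the union of the sets
$I(z,z')$ over distinct $z,z'\in B$, and this union has measure zero.
\end{proof}

\section{The Hecke pair}
\label{sec:pair}

We now turn resolving points into symmetries. In the next two results,
$X$ and $X'$ are finitely generated schemes with the same set of
relations and the same intersection numbers; no growth condition is
needed. A \emph{local isomorphism} $B(x,n)\to B(x',n)$ is a bijection
which preserves $\rho$ and takes $x$ to $x'$.

\begin{lem}
\label{local}
Suppose that $B(x,3n)\subseteq X$ is resolved by some point. Let
$z\in B(x,n)$, and let $x',z'\in X'$ satisfy $\rho(x',z')=\rho(x,z)$.
Then there is a local isomorphism $B(x,n)\to B(x',n)$ taking $z$ to $z'$.
\end{lem}

\begin{proof}
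Let $y$ resolve $B(x,3n)$. Since the intersection numbers agree, there is
$y'\in X'$ with $\rho(x',y')=\rho(x,y)$ and $\rho(z',y')=\rho(z,y)$. For
each $k$ and $r$, the number of $w\in B(x,k)$ with $\rho(w,y)=r$ is
\[
\sum_{s\in\Sigma^k}c_{sr}^{\rho(x,y)},
\]
and the same formula holds for $x'$ and $y'$. Therefore $y'$ resolves
$B(x',3n)$, and there is a unique bijection
$g\colon B(x,3n)\to B(x',3n)$ with $\rho(gw,y')=\rho(w,y)$. It maps
$B(x,k)$ onto $B(x',k)$ for $k\le3n$, and $gz=z'$.

Let $u,w\in B(x,n)$. Since $\rho(gu,y')=\rho(u,y)$, there is $w'\in X'$
with $\rho(gu,w')=\rho(u,w)$ and $\rho(w',y')=\rho(w,y)$. As
$\rho(u,w)\in\Sigma^{2n}$, we have $w'\in B(x',3n)$, and so $w'=gw$. Thus
$g$ preserves $\rho$ on $B(x,n)$.
\end{proof}

\begin{prop}
\label{schurian}
Suppose that every finite subset of $X$ is resolved by some point. If
$x,z\in X$ and $x',z'\in X'$ satisfy $\rho(x,z)=\rho(x',z')$, then there
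is an isomorphism $X\to X'$ taking $(x,z)$ to $(x',z')$. In particular,
$X$ is Schurian.
\end{prop}

\begin{proof}
For all large $n$, the local isomorphisms $B(x,n)\to B(x',n)$ taking $z$
to $z'$ form a finite nonempty set. These sets form an inverse system
under restriction, and any element of the inverse limit is an isomorphism
as required.
\end{proof}

It remains to control the closed subset which we have to divide out. The
doubling argument below is a version of Milnor's \cite{mil}.

\begin{lem}
\label{finite}
Let $X$ be a finitely generated scheme of polynomial growth, and let $E$
be an elliptic normal closed subset. Suppose that the fundamental group
of the graph $X/E$ is normally generated by closed paths of length at
most $l$, where $l\ge2$. Then $E$ is finite.
\end{lem}

\begin{proof}
Put $E_n=\la E\cap\Sigma^n\ra$, a finite closed subset. We first find
$n\ge l$ with $E_{n+2}=E_n$. Suppose there is none, and put $n_j=l+2j$.
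Then for $j\ge1$ each ball $B(x,n_j)$ meets two different
$E_{n_{j-1}}$-classes inside $xE_{n_j}$. By induction on $j$,
\[
\abs{xE_{n_j}\cap B(x,n_1+\dots+n_j)}\ge2^j\quad\text{for all }x .
\]
Hence $V(jl+j(j+1))\ge2^j$ for all $j$, contradicting polynomial growth.

Fix such an $n$. By a \emph{lift} of a path $\xi_0,\dots,\xi_k$ in $X/E$
we mean a sequence $x_i\in\xi_i$ with $x_{i+1}\in B(x_i,1)$; consecutive
terms of a path are allowed to coincide. Since $E$ is normal, there is a
lift starting at any point of $\xi_0$. We claim that the class $x_kE_n$
depends only on the path and on $x_0E_n$. It is enough to compare two
lifts $(x_0,x_1)$ and $(x_0',x_1')$ of a path of length one, and by the
definition of $E_n$ we may assume $\rho(x_0,x_0')\in E\cap\Sigma^n$. Then
$\rho(x_1,x_1')\in E\cap\Sigma^{n+2}\subseteq E_n$, as claimed.

Thus paths in $X/E$ act on $E_n$-classes. A closed path of length at most
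$l$ acts trivially, since the ends of a lift are in a relation belonging
to $E\cap\Sigma^l$. By hypothesis, then, all closed paths act trivially.
Any two points of an $E$-class are joined by a path in $X$, and this is a
lift of a closed path. Therefore $E=E_n$.
\end{proof}

We can now prove our main result.

\begin{thm}
\label{main}
Let $X$ be a finitely generated scheme of polynomial growth. Then $X$ has
a largest finite normal closed subset $E$, and\textup:
\begin{enumerate}
\item $X/E$ is Schurian\textup;
\item $G=\aut(X/E)$ is finitely generated and virtually nilpotent, and
the stabilizer $H$ of a point is finite\textup;
\item $X$ is quasi-isometric to $G$, and $V(n)$ is comparable to $n^d$
for some integer $d\ge0$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $X$ is infinite. Let $E$ be the largest elliptic
normal closed subset, and put $Y=X/E$. By \lemref{radical}, $Y$ has no
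nontrivial elliptic normal closed subset. If $Y$ were finite it would
therefore be a point, and then $S=E$ would be elliptic and finitely
generated, hence finite. So $Y$ is infinite, and (1) follows from
\corref{resolve} and \propref{schurian}.

In particular, $G$ is a transitive group of automorphisms of the graph
$Y$. Let $N$ be the kernel of its action on the blocks given by
\thmref{trofimov}. The $N$-orbits are finite. Since $Y$ is Schurian and
$N$ is normal in $G$, the set $T$ of relations occurring within
$N$-orbits satisfies $yT=Ny$ for all $y\in Y$. So $T$ is a finite closed
subset. It is normal, because
\[
y(sT)=N(ys)=(Ny)s=y(Ts)
\]
for each relation $s$ of $Y$. Hence $T$ is trivial, and so is $N$. Now
(2) follows from \thmref{trofimov}.

The group $G$ is finitely presented, and acts properly and cocompactly on
the connected graph $Y$. Consequently the fundamental group of $Y$ is
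normally generated by closed paths of bounded length (see
\cite{bh}*{Chapter~I.8}), and $E$ is finite by \lemref{finite}. Every
finite closed subset is elliptic, so $E$ is the largest finite normal
one. Finally, the map $X\to Y$ is a quasi-isometry whose fibers all have
the same finite size, which gives (3).
\end{proof}

The Hecke pair can be recovered from the Hecke algebra together with its
distinguished basis:

\begin{cor}
\label{rigid}
Let $X$ be a finitely generated scheme of polynomial growth, and let $X'$
be any scheme with the same relations and intersection numbers. Then
$X/E\cong X'/E$. In particular, $X$ and $X'$ are quasi-isometric.
\end{cor}

\begin{proof}
The growth function and the subset $E$ are defined in terms of
intersection numbers, and by \lemref{quotient} the two quotients have the
same intersection numbers. If they are not single points, apply
\corref{resolve} and \propref{schurian}.
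\end{proof}

\section{Applications}
\label{sec:app}

\subsection*{Recurrence}
Varopoulos proved that a finitely generated group is recurrent only if it
is virtually $\Z^d$ with $d\le2$; see \cite{woe}*{Section~3}. To extend
this to schemes we need the isoperimetric inequality of Coulhon and
Saloff-Coste \cite{csc}, in whose proof translation can be replaced by a
trace. For a finite set $A\subseteq X$, let $\partial A$ be the set of
edges leaving $A$.

\begin{lem}
\label{iso}
Let $X$ be a finitely generated scheme with $L(s)=L(s^*)$ for all $s$. If
$A\ne\emptyset$ and $V(n)\ge2\abs A$, then
$\abs{\partial A}\ge\abs A/(2n)$.
\end{lem}

\begin{proof}
The hypothesis says that $\tau(a)=a(x,x)$ defines a trace on $\HH$. Given
$s\in\Sigma^n$, choose $s_1,\dots,s_n\in\Sigma$ with
$s\in s_1\cdots s_n$. Every pair in relation $s$ is joined by the same
number $N>0$ of paths with successive relations $s_1,\dots,s_n$. Give
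each such path the weight $1/N$. Fix $j$, and put
$a=\chi_{s_1}\cdots\chi_{s_{j-1}}$ and $b=\chi_{s_j}\cdots\chi_{s_n}$.
Writing $a^*$ for the transpose, the total weight of the paths whose
$j$th step starts at a given point is
\[
N^{-1}\tau(a^*\chi_sb^*)=N^{-1}\tau\bigl(\chi_s(ab)^*\bigr)=L(s).
\]
A path from $A$ to its complement crosses $\partial A$ at one of its $n$
steps. So at most $nL(s)\abs{\partial A}$ pairs $(x,y)$ in relation $s$
have $x\in A$ and $y\notin A$. Summing over $s\in\Sigma^n$ gives
$\abs A\,V(n)/2\le nV(n)\abs{\partial A}$.
\end{proof}

\begin{cor}
Simple random walk on a finitely generated scheme $X$ is recurrent if and
only if there is a finite normal closed subset $E$ such that $X/E$ is the
scheme of a Hecke pair $(G,H)$, with $H$ finite and $G$ virtually $\Z^d$
for some $d\le2$.
\end{cor}

\begin{proof}
Recurrence is a quasi-isometry invariant of graphs of bounded degree. So
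by \thmref{main} and the theorem of Varopoulos, we need only show that an
infinite recurrent scheme has polynomial growth. A recurrent graph is
amenable, and counting the pairs in relation $s$ inside F\o lner sets
shows that $L(s)=L(s^*)$. If the growth were not polynomial, we would
have $V(n)\ge n^3$ for all large $n$. Then \lemref{iso} would give
$\abs{\partial A}\ge c\abs A^{2/3}$ for some $c>0$, and this inequality
implies transience \cite{woe}*{Section~14}.
\end{proof}

\subsection*{Weisfeiler--Leman colors}
Let $Y$ be a connected, locally finite graph. Let $\rho_0(x,y)$ be the
distance from $x$ to $y$, and let $\rho_{k+1}(x,y)$ consist of
$\rho_k(x,y)$ together with the function
\[
(r,s)\mapsto\abs{\{\,z\mid\rho_k(x,z)=r,\ \rho_k(z,y)=s\,\}} .
\]
The sequence $\rho(x,y)=(\rho_k(x,y))_{k\ge0}$ is the two-dimensional
Weisfeiler--Leman color of $(x,y)$, and $\rho(x,x)$ is the \emph{color}
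of the vertex $x$. Vertices in one orbit of $\aut Y$ have the same color,
but the converse is false; see \cite{cfi} and \exref{ex:linear}.

\begin{cor}
\label{wl}
If $Y$ has polynomial growth and only finitely many vertex colors, then
$Y$ is quasi-isometric to a finitely generated nilpotent group.
\end{cor}

\begin{proof}
By induction on $k$, the color of $(x,y)$ determines that of $(y,x)$, and
it also determines the colors of $x$ and $y$. For fixed $r$ and $s$, the
set $\{z\mid\rho(x,z)=r,\ \rho(z,y)=s\}$ is a decreasing intersection of
finite sets whose sizes are determined by $\rho(x,y)$. Hence the set $X$
of vertices of one color is a scheme. The degree of a vertex and its
distance to $X$ depend only on its color, so both are bounded, say by
$R$. The relations of $X$ between points at distance at most $2R+1$ then
form a finite generating set, and the inclusion of $X$ in $Y$ is a
quasi-isometry. Now apply \thmref{main}.
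\end{proof}

\subsection*{Finite primitive schemes}
A scheme is \emph{primitive} if $\{1\}$ and $S$ are its only closed
subsets. By a \emph{Euclidean representation} of $X$ we mean a
nonconstant map $\phi\colon X\to\R^k$ for which $\norm{\phi(x)-\phi(y)}$
is radial. If $X$ is finite and symmetric, each nontrivial eigenspace of
$\HH$ gives one, with $k$ the corresponding multiplicity. Bannai and
Bannai \cite{bb} classified the primitive symmetric schemes with a
multiplicity $3$. For general $k$ we obtain the following; the last step
of the proof is the local criterion of \cite{ddsg}.

\begin{thm}
\label{jordan}
For every $k$ there is a number $N$ with the following property. If $X$
is a finite primitive scheme with more than $N$ points, then every
Euclidean representation $\phi\colon X\to\R^k$ is injective, and
$\phi(X)$ is an orbit of a finite group of isometries.
\end{thm}

\begin{proof}
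The relations of length zero form a proper closed subset, so $\phi$ is
injective, and we regard $X$ as a subset of $\R^k$. We may assume that
its affine span is $\R^k$ and that its minimal distance is $1$, attained
by a relation $s$. By primitivity $\Sigma=\{1,s,s^*\}$ generates $S$, and
comparing volumes gives
\[
V(n)\le(2n+1)^k\quad\text{for all }n .
\]
Put $R_0=k+1+\bigl((2k+1)^k\bigr)!$.

We claim that if $\abs X$ is large enough, then some ball $B(x,3R_0)$ is
resolved by a point. Otherwise take counterexamples $X_i$ with
$\abs{X_i}\to\infty$, and let $X_\infty$ be a connected component of the
ultraproduct of the graphs $X_i$. This is an infinite, finitely generated
scheme of polynomial growth. A nontrivial finite closed subset for
$X_\infty$ would give nontrivial closed subsets, with classes of bounded
size, for almost all $X_i$, contrary to primitivity. So the subset $E$ in
\thmref{main} is trivial. By its proof and \corref{resolve}, every ball
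of $X_\infty$ is resolved by a point. The same then holds for a ball of
radius $3R_0$ in almost every $X_i$, a contradiction.

By \lemref{local}, any two balls of the same radius $R\le R_0$ in $X$ are
now locally isomorphic. Local isomorphisms preserve Euclidean distances,
so for $R\le R_0$ the dimension $d_R$ of the affine span of $B(x,R)$ is
independent of $x$. We have $d_R=d_{R+1}$ for some $R\le k$. For this $R$
the $R$-balls about adjacent points have the same span, which must be
$\R^k$ by connectedness. So if $k\le R\le R_0$, every local isomorphism
of $R$-balls extends to a unique isometry of $\R^k$.

Let $b_R$ be the number of local isomorphisms between two $R$-balls. By
what we have just seen,
\[
\bigl((2k+1)^k\bigr)!\ge b_k\ge b_{k+1}\ge\dots\ge b_{R_0}\ge1 .
\]
So $b_R=b_{R+1}$ for some $R$ with $k\le R<R_0$. An isometry which
restricts to a local isomorphism on $B(x,R)$ therefore does so on
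$B(x,R+1)$, and hence on $B(w,R)$ for every neighbor $w$ of $x$. By
connectedness it maps $X$ onto $X$. Thus the isometries preserving $X$
act transitively on it, and they form a finite group because $X$ spans
$\R^k$.
\end{proof}

\section{Examples}
\label{sec:ex}

The first two examples use the Shrikhande graph and the $4\times4$ rook
graph. These are strongly regular with the same parameters $(16,6,2,2)$,
and are not isomorphic. They give two schemes with the same intersection
numbers, the relations being equality, adjacency, and nonadjacency. We
call either of them a \emph{block}.

\begin{ex}
\label{ex:linear}
The quotient by $E$ cannot be avoided in \thmref{main}. Choose a block
$X_n$ for each $n\in\Z$, and let $X$ be their disjoint union. Keep the
three relations within blocks, and put $\rho(x,y)=n'-n$ for $x\in X_n$
and $y\in X_{n'}$ with $n\ne n'$. This is a scheme of linear growth whose
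intersection numbers do not depend on the choices. The subset $E$
consists of the three relations within blocks, and $X/E$ is the scheme of
the group $\Z$. An automorphism of $X$ induces a translation of $\Z$
preserving the sequence of isomorphism types. So if this sequence is not
periodic, then $\aut X$ has infinitely many orbits. We also get continuum
many nonisomorphic schemes with one Hecke algebra, which shows that
\corref{rigid} fails before passing to the quotient.
\end{ex}

\begin{ex}
Some restriction on growth is necessary. Glue blocks in a tree-like
pattern, so that each point lies in one red and one blue block. The
relation between two points records the colors of the blocks along the
chain joining them, and whether each is crossed by an adjacency or a
nonadjacency. This is a scheme of exponential growth, whichever blocks
are used. It has no nontrivial finite normal closed subset $T$. Indeed,
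given $1\ne t\in T$, take a long word $s$ for which the concatenation
$ts$ is again alternating in color. Then $ts\in sT$ forces $s$ and $ts$
to have a long common prefix, and we can choose $s$ so that they do not.
But if both kinds of red block occur, the automorphism group is not
transitive.
\end{ex}

\begin{ex}
The theorem is not a formal consequence of positivity. The ultraspherical
polynomials with parameter $\beta\ge-\frac12$ define a hypergroup on the
nonnegative integers whose Haar weight at $n$ is comparable to
$n^{2\beta+1}$; see \cite{bloom}*{Chapter~3}. Its growth has degree
$2\beta+2$. By \thmref{main}, such a hypergroup can come from a scheme
only if $2\beta$ is an integer.
\end{ex}

\begin{qs}\
\begin{enumerate}
\item Is $\la\Theta\ra$ elliptic for every scheme of subexponential
growth? The mean $m$ and \lemref{normal} are still available, so a
positive answer would make every such scheme Schurian modulo an elliptic
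normal closed subset. Our proof of \propref{bisectors} depends on finite
dimensionality.
\item In \thmref{jordan}, is the scheme itself Schurian once it is large
enough? We have only shown that its image is an orbit, and our proof
gives no value for $N$.
\item How much regularity does \corref{wl} need? For instance, suppose a
graph has polynomial growth, and all its balls of a given radius have the
same number of vertices. Must its degree of growth be an integer?
\end{enumerate}
\end{qs}

\end{document}
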